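\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.8in,textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
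\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}
\title[Elements of given order in adjoint Selmer groups]{Elements of given order in adjoint Selmer groups over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the elliptic curve $X_0(24)$. For every odd $n$, we prove that the Bloch--Kato Selmer group of $\Ad E\otimes\chi_K$ has an element of order $n$ for infinitely many imaginary quadratic fields $K$. When $n$ is prime to $30$, the same is true of the Tate--Shafarevich group. This is an analogue of the theorem of Yamamoto and Weinberger on real quadratic class groups. We also obtain elements of given order in Selmer groups of Rankin--Selberg type, for a one-parameter family of pairs of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{Intro}

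Which integers are orders of ideal classes of quadratic fields? Nagell \cite{Nagell} showed in 1922 that every integer occurs for infinitely many imaginary fields. The real case was settled half a century later by Yamamoto \cite{Yamamoto} and Weinberger \cite{Weinberger}. The difficulty there is the fundamental unit. An element which generates the $n$th power of an ideal may be a unit times an $n$th power, and then it says nothing about the class group. Yamamoto overcame this by constructing two independent elements in the same field.

Class groups are the simplest of the Selmer groups of Bloch and Kato \cite{BK}, and the question makes sense for the quadratic twists of any motive. Kimura \cite{Kimura} has recently shown that every prime divides the order of the tame kernel of infinitely many real quadratic fields. As in Nagell's theorem, there are no units to contend with, and one element suffices.

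We consider the adjoint motive of an elliptic curve. Let $p$ be an odd prime, and let $T$ be a stable lattice in a $p$-adic representation $V$ of $G_\Q$ which is unramified almost everywhere and de Rham at $p$. For a prime $\ell$, let $H^1_f(\Q_\ell,V/T)$ be the image of the Bloch--Kato subspace $H^1_f(\Q_\ell,V)$. We write $\Sel(T)\subset H^1(\Q,V/T)$ for the group cut out by these local conditions, and $\Sha(T)$ for its quotient by its maximal divisible subgroup. For elliptic curves $E,E'$ over $\Q$ and a quadratic character $\chi$, we put
\begin{align*}
\Sel(\Ad E\otimes\chi)&:=\bigoplus_{p\ \mathrm{odd}}\Sel(\Ad^0T_pE\otimes\chi),\\
\Sel(\Hom(E',E)\otimes\chi)&:=\bigoplus_{p\ \mathrm{odd}}\Sel(\Hom_{\Z_p}(T_pE',T_pE)\otimes\chi),
\end{align*}
and similarly for $\Sha$. Here $\Ad^0$ denotes the endomorphisms of trace zero.

If $\chi_K$ is the character of a quadratic field $K$, then $\Sel(\Ad E\otimes\chi_K)$ is the part of the adjoint Selmer group of $E$ over $K$ which does not come from $\Q$. Following Doi, Hida and Ishii \cite{DHI,Hida}, one expects it to govern congruences between the base change of $E$ and Hilbert or Bianchi eigenclasses which are not base changes. Tilouine and Urban \cite{TU} relate its order, under suitable hypotheses, to $L(\Ad E\otimes\chi_K,1)$. Such formulas do not tell us which primes actually occur. Dummigan \cite{Dummigan} constructed elements of order $p$ in symmetric square Selmer groups, but his construction needs a rational point of order $p$, which forces $p\leq7$.

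For this motive it is the imaginary fields which behave like Yamamoto's case. The $L$-value is not critical, and the dual Selmer group $\Sel(\Sym^2T_pE\otimes\chi_K)$ contains a copy of $\Q_p/\Z_p$, which plays the part of the fundamental unit. To our knowledge, there was no curve without complex multiplication for which every odd prime was known to occur over imaginary quadratic fields. We prove that every odd integer occurs for the modular curve $X_0(24)$.

\begin{theorem}\label{MainThm}
Let $E:y^2=x(x+1)(x+4)$. If $n$ is a positive odd integer, then there are infinitely many imaginary quadratic fields $K$ for which $\Sel(\Ad E\otimes\chi_K)$ has an element of order $n$.
\end{theorem}

A finiteness theorem of A'Campo \cite{ACampo} turns this into a statement about Tate--Shafarevich groups.

\begin{corollary}\label{ShaCor}
If $n$ is prime to $30$, then $\Sha(\Ad E\otimes\chi_K)$ has an element of order $n$ for each of these fields $K$.
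\end{corollary}

The construction applies to a family of pairs of curves. For integers $a,b$ with $ab(a^2-4b)\neq0$, we let
\begin{equation}\label{Curves}
E_{a,b}:\ y^2=x(x^2+ax+b),\qquad E'_{a,b}:\ y^2=x(x^2+(2b-a^2)x+b^2).
\end{equation}
Every elliptic curve over $\Q$ with a rational point of order $2$ and $j\neq1728$ is of the form $E_{a,b}$. The roots of the second cubic are the squares of the roots of the first.

\begin{theorem}\label{RankinThm}
For each such $a,b$ there is a nonzero integer $N'$ with the following property. If $n$ is a positive integer prime to $N'$, then there are infinitely many quadratic fields $K$ for which
$\Sel(\Hom(E'_{a,b},E_{a,b})\otimes\chi_K)$
has an element of order $n$. They may be taken imaginary if $a>0$, and real if $a<0$.
\end{theorem}

We use the cup product of the Kummer classes of two points $P$ and $Q$, which lie on quadratic twists of $E'_{a,b}$ and $E_{a,b}$. This is a tensor-valued analogue of the ideal class pairing of Mazur and Tate \cite{MT} (see also \cite{BuellCall}). It vanishes when $(P,Q)$ moves along a suitable hyperelliptic curve. The corresponding vanishing in Chow groups is exploited by Gazaki and Love \cite{GazakiLove}. When $P$ is divisible by $n$, a cochain which trivializes the cup product becomes a cocycle modulo $n$. We arrange that one point $P$ has two independent partners $Q_1,Q_2$ on the same twist, and so we obtain the two classes that Yamamoto's method requires. We specialize them by Hilbert's irreducibility theorem, as is done for ideal classes in \cite{GL}. Global duality completes the argument.

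\begin{example}
Theorem~\ref{MainThm} is obtained from $(a,b)=(2,-3)$, for which the two curves in (\ref{Curves}) are isogenous. The fields are
$$
K=\Q\left(\sqrt{-2(1+\varphi_m(t)^2)}\right),
$$
for suitable $t\in\Q$. Here $m$ is a multiple of $n$ with the same prime factors, and $\varphi_m$ is the rational function of degree $m^2$ defined in Lemma~\ref{Lattes}. For instance, we have
$$
\varphi_3(t)=\frac{t(3t^8-18t^4-40t^2-9)}{3-18t^4-40t^6-9t^8}.
$$
\end{example}

\noindent{\bf Two Remarks.}

\noindent
(1) The proof of Theorem~\ref{MainThm} depends on this isogeny. We do not prove the adjoint statement for a general elliptic curve.

\smallskip
\noindent
(2) The Bloch--Kato conjecture predicts that the Selmer groups in Theorem~\ref{RankinThm} are finite, unless $E'_{a,b}$ is isogenous to the twist of $E_{a,b}$ by $\chi_K$. We neither use nor prove this.

\medskip
In Section~\ref{Classes} we construct the two cohomology classes and show that they are independent. Section~\ref{Local} treats their local behavior and the duality theorem that we need. In Section~\ref{TheProof} we prove Theorem~\ref{General}, and we derive Theorem~\ref{MainThm} and Corollary~\ref{ShaCor} from it. Theorem~\ref{RankinThm} is proved in Section~\ref{Family}.

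\section{Cup products of points on two elliptic curves}\label{Classes}

Write $E=E_{a,b}$, $E'=E'_{a,b}$ and $N:=2ab(a^2-4b)$. Fix an odd prime $p$, and put
$$
\bT:=T_pE'\otimes T_pE,\qquad \bV:=\bT\otimes\Q_p.
$$
We define
\begin{equation}\label{gh}
g(s):=-a(1+s^2),\qquad h(s):=b(1+s^2)^2-a^2s^2.
\end{equation}
Let $Y$ be the smooth projective curve with function field $L:=\Q(s,\sqrt g,\sqrt h)$. The sextic $gh$ has six distinct roots modulo every prime not dividing $N$. Hence the fiber product of the two double covers of $\PP^1$ is a smooth proper model $\Y$ of $Y$ over $\Z[1/Np]$. The Klein four group $\Gal(L/\Q(s))$ acts on $\Y$, and we let $\eps_g,\eps_h$ be its characters on $\sqrt g,\sqrt h$.

Consider the points
\begin{equation}\label{Points}
P:=\left(bs^2,\ bs\sqrt h\right),\quad
Q_1:=\left(\frac{-a}{1+s^2},\ \frac{\sqrt g\sqrt h}{(1+s^2)^2}\right),\quad
Q_2:=\left(\frac{-as^2}{1+s^2},\ \frac{s\sqrt g\sqrt h}{(1+s^2)^2}\right).
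\end{equation}
Substitution shows that $P\in E'(L)$. The $x$-coordinates $x_1,x_2$ of $Q_1,Q_2$ have sum $-a$. Therefore $x_j^2+ax_j+b=b-x_1x_2=h/(1+s^2)^2$, and so $Q_1,Q_2\in E(L)$.

Let $\Omega$ be the maximal extension of $L$ which is unramified over $\Y$, and let $\Pi:=\Gal(\Omega/\Q(s))$. This group contains $\pi_1(\Y)$ with index $4$. It acts on $T_pE$ and $T_pE'$, since $\Omega$ contains every number field unramified at the primes not dividing $Np$. By the N\'eron mapping property, the points (\ref{Points}) extend to morphisms from $\Y$ to abelian schemes over $\Z[1/Np]$. Their $p$-power division points are therefore defined over $\Omega$. Choose $P^{(i)}\in E'(\Omega)$ with $P^{(0)}=P$ and $pP^{(i+1)}=P^{(i)}$, and let
\begin{equation}\label{Kummer}
\alpha(\sigma):=\left(\eps_h(\sigma)\,\sigma P^{(i)}-P^{(i)}\right)_{i\geq0}\qquad(\sigma\in\Pi).
\end{equation}
This is a cocycle with values in $T_pE'\otimes\eps_h$. In the same way $Q_j$ gives a cocycle $\beta_j$ with values in $T_pE\otimes\eps_g\eps_h$. From now on, $\Pi$ acts on the values of these cocycles through the twisted actions.

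\begin{proposition}\label{Cochain}
For $j=1,2$ there is a continuous map $\gamma_j:\Pi\to\bT\otimes\eps_g$ such that
\begin{equation}\label{gamma}
\gamma_j(\sigma\tau)=\gamma_j(\sigma)+\sigma\gamma_j(\tau)+\alpha(\sigma)\otimes\sigma\beta_j(\tau).
\end{equation}
\end{proposition}

\begin{proof}
The last term is the $2$-cocycle $\alpha\cup\beta_j$, so it is enough to show that $H^2(\Pi,\bT\otimes\eps_g)=0$. Let $M:=\bT/p^k\bT$, a locally constant sheaf on $\Spec\Z[1/Np]$, and let $f$ be the structure map of $\Y$. By smooth and proper base change, $R^if_*M$ is locally constant with stalk $H^i(Y_{\Qbar},\Z/p^k)\otimes M$. Since $p$ is odd, these sheaves decompose into eigenspaces for the Klein four group. The $\eps_g$-eigenspace of $H^i(Y_{\Qbar},\Z/p^k)$ is the part of the cohomology of the projective conic $y^2=g(s)$ on which $y\mapsto-y$ acts as $-1$. This is zero for all $i$. By the Leray spectral sequence, the $\eps_g$-eigenspace of $H^i(\Y,M)$ vanishes for all $i$.

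For $i\leq2$ the group $H^i(\pi_1(\Y),M)$ embeds equivariantly in $H^i(\Y,M)$, and its $\eps_g$-eigenspace is $H^i(\Pi,M\otimes\eps_g)$. Thus the latter group vanishes for $i\leq2$ and all $k$. We conclude by passing to the limit over $k$.
\end{proof}

Let $\Delta$ be the image of $\pi_1(Y_{\Qbar})$ in $\Pi$. It acts trivially on all of our coefficient modules.

\begin{proposition}\label{Commutators}
The map $(\gamma_1,\gamma_2)$ restricts to a surjective homomorphism from the commutator subgroup of $\Delta$ to $\bT\oplus\bT$.
\end{proposition}

\begin{proof}
On $\Delta$, the cocycles $\alpha,\beta_1,\beta_2$ are the homomorphisms induced on $H_1(Y_{\Qbar},\Z_p)$ by the maps $P,Q_1,Q_2$. Each of these maps has degree $4$, because its $x$-coordinate has degree $2$ in $s$. Hence each homomorphism is onto. Now consider the group $(\Z/2)^3$ of automorphisms of $Y$ which change the signs of $s$, $\sqrt g$ and $\sqrt h$. By (\ref{Points}), it acts on $P,Q_1,Q_2$ through three different characters. Since $p$ is odd, it follows that
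\begin{equation}\label{Onto}
(\alpha,\beta_1,\beta_2):\ \Delta\longrightarrow T_pE'\oplus T_pE\oplus T_pE
\end{equation}
is onto.

As $\alpha$ vanishes on the commutator subgroup, (\ref{gamma}) shows that $\gamma_j$ is a homomorphism there. If $\sigma,\tau\in\Delta$ and $c=\sigma\tau\sigma^{-1}\tau^{-1}$, then applying (\ref{gamma}) to $\sigma\tau=c\tau\sigma$ gives
$$
\gamma_j(c)=\gamma_j(\sigma\tau)-\gamma_j(\tau\sigma)=\alpha(\sigma)\otimes\beta_j(\tau)-\alpha(\tau)\otimes\beta_j(\sigma).
$$
Choose $\sigma$ and $\tau$ with images $(u,0,0)$ and $(0,v_1,v_2)$ under (\ref{Onto}). Then $c$ maps to $(u\otimes v_1,u\otimes v_2)$, and such elements generate $\bT\oplus\bT$.
\end{proof}

Next we make $P$ divisible by a change of the parameter $s$.

\begin{lemma}\label{Lattes}
For every positive odd $m$ there is a rational function $\varphi_m\in\Q(t)$ of degree $m^2$ for which the following are true.
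\begin{enumerate}
\item If $s=\varphi_m(t)$, then $h(s)/h(t)$ is a square in $\Q(t)$. For a suitable choice of $\sqrt{h(t)}$ we have $P=mP^\flat$, where $P^\flat:=(bt^2,bt\sqrt{h(t)})$.
\item The extension $\Qbar(t,\sqrt{h(t)})/\Qbar(s,\sqrt{h(s)})$ is abelian.
\item We have $\varphi_m(0)=0$.
\item For every prime $\ell$ there is a positive integer $w_\ell$, independent of $m$, with the following property. If $\gcd(m,w_\ell)=1$, then every $s_\ell\in\Q_\ell$ with $h(s_\ell)\neq0$ lies in $\varphi_m(\PP^1(\Q_\ell))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the genus one curve $z^2=h(s)$. Over $\Qbar$, take one of the four points with $z=0$ as the origin. Then $z\mapsto-z$ is negation, and these four points form $B[2]$. Since $m$ is odd, the multiplication map $[m]$ does not depend on which of them is the origin. It is therefore defined over $\Q$. It commutes with negation, and we let $\varphi_m$ be the map that it induces on the $s$-line. Part (2) holds because $[m]$ is an abelian covering.

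The map $P:B\to E'$ sends the origin to a point of order $2$. Thus it is the sum of a homomorphism and a $2$-torsion point, and $P\circ[m]=mP$. This gives (1).

The involution $(s,z)\mapsto(-s,z)$ fixes the two points above $s=0$ and commutes with negation. It therefore has the form $x\mapsto e-x$ with $2e=0$. Its fixed points satisfy $4x=0$, and so $mx=\pm x$. This gives (3).

Finally, $s_\ell$ lifts to a $\Q_\ell$-point of the twist $B_d:dz^2=h(s)$, where $d=h(s_\ell)$. If $J_d$ is the Jacobian of $B_d$, then $B_d(\Q_\ell)$ is a principal homogeneous space for $J_d(\Q_\ell)$. The map $[m]$ descends to $B_d$ and is compatible with multiplication by $m$ on $J_d$. The group $J_d(\Q_\ell)$ is the product of $\Z_\ell$ and a finite group, and there are finitely many twists $J_d$ over $\Q_\ell$. Let $w_\ell$ be $\ell$ times the product of the orders of these finite groups. If $\gcd(m,w_\ell)=1$, then $[m]$ is bijective on $B_d(\Q_\ell)$, which gives (4).
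\end{proof}

Now suppose that $m$ is odd and that $p^k\mid m$. Embed $\Q(s)$ in $\Q(t)$ by $s=\varphi_m(t)$, and let
$$
\Gamma:=\Gal(\Omega\,\Q(t)/\Q(t))\subset\Pi.
$$
In (\ref{Kummer}) we choose the division points so that $P^{(k)}=(m/p^k)P^\flat$, and we choose the $\gamma_j$ afterwards. Then $\alpha\equiv0\pmod{p^k}$ on $\Gamma$. By (\ref{gamma}), the maps $\gamma_j$ are cocycles on $\Gamma$ modulo $p^k$.

We call $t_0\in\Q$ \emph{admissible} if $s_0:=\varphi_m(t_0)$ is finite and $h(s_0)\neq0$. In particular, $0$ is admissible. For such $t_0$, the extension $\Omega\,\Q(t)/\Q(t)$ is unramified at $t=t_0$. A $\Qbar$-valued place above $t_0$ which is the identity on constants determines a homomorphism $\rho_{t_0}:G_\Q\to\Gamma$. The character $\chi_{t_0}:=\eps_g\circ\rho_{t_0}$ is that of $\Q(\sqrt{g(s_0)})$.

Let $T$ be a nonzero direct summand of the $\Z_p[G_\Q]$-module $\bT$, and let $V:=T\otimes\Q_p$. Projecting $\gamma_j\circ\rho_{t_0}$ to $T/p^kT$, we obtain classes
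\begin{equation}\label{cj}
c_1(t_0),\ c_2(t_0)\ \in\ H^1(\Q,(T/p^kT)\otimes\chi_{t_0}).
\end{equation}
Thin subsets of $\Q$ are understood in the sense of \cite[Ch.~3]{SerreTopics}.

\begin{proposition}\label{Independent}
For all admissible $t_0$ outside a thin set, the classes $c_1(t_0)$ and $c_2(t_0)$ generate a group isomorphic to $(\Z/p^k)^2$.
\end{proposition}

\begin{proof}
Let $M:=(T/p^kT)\otimes\eps_g$. The two cocycles define a homomorphism
\begin{equation}\label{theta}
\theta:\Gamma\longrightarrow(M\oplus M)\rtimes\Aut(M).
\end{equation}
By Lemma~\ref{Lattes} (2), the group $\Gamma$ contains the commutator subgroup of $\Delta$. By Proposition~\ref{Commutators}, the image of $\theta$ then contains $M\oplus M$. Hilbert's irreducibility theorem shows that $\theta\circ\rho_{t_0}$ has the same image as $\theta$ for $t_0$ outside a thin set. For these $t_0$, the restriction of $(c_1(t_0),c_2(t_0))$ to the kernel of the action of $G_\Q$ on $M$ is a surjection onto $M\oplus M$. Hence $xc_1(t_0)+yc_2(t_0)=0$ only if $p^k$ divides both $x$ and $y$.
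\end{proof}

\section{Local conditions and duality}\label{Local}

We keep the notation of (\ref{cj}), and we identify $T/p^kT$ with $(V/T)[p^k]$. We say that $c_j(t_0)$ is \emph{finite at $\ell$} if its image in $H^1(\Q_\ell,(V/T)\otimes\chi_{t_0})$ lies in $H^1_f$.

\begin{proposition}\label{GoodPrimes}
If $t_0$ is admissible and $\ell\nmid Np$, then $c_j(t_0)$ is finite at $\ell$.
\end{proposition}

\begin{proof}
Let $F:=\Q_\ell(\sqrt{g(s_0)},\sqrt{h(s_0)})$. The restriction of $\rho_{t_0}$ to $G_F$ is the map $G_F\to\pi_1(\Y)$ induced by a point of $Y(F)$. Since $\Y$ is proper, this point extends over the ring of integers of $F$, and so $\rho_{t_0}$ kills the inertia group of $F$. That group has index dividing $4$ in the inertia group $I_\ell$ of $\Q_\ell$. As $p$ is odd, the class $c_j(t_0)$ is unramified at $\ell$.

Put $A:=(V/T)\otimes\chi_{t_0}$. Since $T$ is unramified at $\ell$, the group $A^{I_\ell}$ is either $A$ or $0$. In both cases $(V\otimes\chi_{t_0})^{I_\ell}$ maps onto it. Hence every unramified class in $H^1(\Q_\ell,A)$ lies in $H^1_f$.
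\end{proof}

At $p$ we use the following result from $p$-adic Hodge theory.

\begin{theorem}[\cite{LiuZhu}, \cite{Olsson}]\label{Rigidity}
Let $X$ be a smooth proper geometrically connected curve over a finite extension $F$ of $\Q_p$, and let $x_0,x_1\in X(F)$. Let $\mathcal W$ be a $\Q_p$-local system on $X$ which is unipotent on $X_{\overline F}$. If the stalk $\mathcal W_{x_1}$ is de Rham, then so is $\mathcal W_{x_0}$. If $X$ has good reduction and $\mathcal W_{x_1}$ is crystalline, then so is $\mathcal W_{x_0}$.
\end{theorem}

The de Rham assertion is a special case of the rigidity theorem of Liu and Zhu. For the crystalline assertion, Olsson's comparison theorem says that the finite-dimensional truncations $\mathcal P_r$ of the unipotent \'etale path space from $x_1$ to $x_0$ are crystalline. For large $r$, parallel transport gives a $G_F$-equivariant surjection $\mathcal P_r\otimes\mathcal W_{x_1}\to\mathcal W_{x_0}$. Olsson's theorem is applied to three-step local systems in the same way in the quadratic Chabauty method \cite{BD}.

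\begin{proposition}\label{AtP}
Suppose that $p\nmid N$, or that $H^1_f(\Q_p,V\otimes\chi_0)=H^1_g(\Q_p,V\otimes\chi_0)$. Then $c_j(t_0)$ is finite at $p$ for all admissible $t_0$ which are $p$-adically close enough to $0$.
\end{proposition}

\begin{proof}
Let $\theta$ be as in (\ref{theta}). If $t_0$ is close to $0$, then Krasner's lemma shows that the restrictions of $\theta\circ\rho_{t_0}$ and $\theta\circ\rho_0$ to $G_{\Q_p}$ are conjugate under the image of $G_{\Qbar(t)}$. That group acts on $M$ by $\pm1$. Therefore $\chi_{t_0}=\chi_0$ and $c_j(t_0)=\pm c_j(0)$ on $G_{\Q_p}$, and we may assume that $t_0=0$. We drop the index $j$.

By (\ref{gamma}), the formula
$$
\sigma(c,v,w):=\big(c,\ \ \sigma v+c\beta(\sigma),\ \ \sigma w+\alpha(\sigma)\otimes\sigma v+c\gamma(\sigma)\big)
$$
defines a representation of $\Pi$ on
$$
W:=\Q_p\oplus(V_pE\otimes\eps_g\eps_h)\oplus(\bV\otimes\eps_g).
$$
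It gives a local system on $Y$ which is geometrically unipotent. Let $F:=\Q_p(\sqrt{-1},\sqrt{-a},\sqrt b)$, which is unramified over $\Q_p$ if $p\nmid N$. By Lemma~\ref{Lattes} (3), the homomorphism $\rho_0|_{G_F}$ corresponds to a point $y_0\in Y(F)$ above $s=0$. Since $h(\sqrt{-1})=a^2$, there is also a point $y_1\in Y(F)$ above $s=\sqrt{-1}$.

We first examine the stalk at $y_1$. This point is ramified over the $s$-line. Its inertia group in $\Pi$ is generated by an involution $\iota$, which is central in the decomposition group. The element $\iota$ fixes the constants, and $\eps_g(\iota)=-1$, $\eps_h(\iota)=1$. It thus acts on the three graded pieces of $W$ by $1,-1,-1$. Its eigenspaces give a $G_F$-equivariant splitting
$$
W_{y_1}\cong\Q_p\oplus(U\otimes V_pE),
$$
where $U$ is the extension of $\Q_p$ by $V_pE'$ defined by the Kummer class of $P(y_1)\in E'(F)$. Kummer classes lie in $H^1_f$ \cite[Example 3.11]{BK}. Hence $W_{y_1}$ is de Rham, and it is crystalline if $p\nmid N$. By Theorem~\ref{Rigidity}, the same is true of $W_{y_0}$. It is then true of $W$ as a representation of $G_{\Q_p}$ through $\rho_0$.

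At $t=0$, the point $P^{(k)}=(m/p^k)P^\flat$ specializes to the point $e=(0,0)$ of order $2$. The specializations of the points $P^{(i)}-e$ therefore define an element $u\in p^kT_pE'$, and $\alpha(\sigma)=\sigma u-u$ on the image of $\rho_0$. On this image, (\ref{gamma}) shows that
$$
\widetilde\gamma(\sigma):=\gamma(\sigma)+u\otimes\beta(\sigma)
$$
is a cocycle with values in $\bT\otimes\chi_0$. It is congruent to $\gamma$ modulo $p^k$. The map $(c,v,w)\mapsto(c,w+u\otimes v)$ is an equivariant surjection from $W$ onto the extension of $\Q_p$ by $\bV\otimes\chi_0$ defined by $\widetilde\gamma$. It follows that the class of $\widetilde\gamma$ lies in $H^1_g(\Q_p,\bV\otimes\chi_0)$, and in $H^1_f$ if $p\nmid N$. Under either hypothesis its projection to $V\otimes\chi_0$ lies in $H^1_f$. The image of $c(0)$ in $H^1(\Q_p,(V/T)\otimes\chi_0)$ is the image of $p^{-k}$ times this projection, and so $c(0)$ is finite at $p$.
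\end{proof}

We now pass to the dual Selmer group. Write $T^*:=\Hom(T,\Z_p(1))$ and $V^*:=T^*\otimes\Q_p$. Since $p$ is odd, the Weil pairing gives
\begin{equation}\label{Duals}
\bT^*\cong\Hom_{\Z_p}(T_pE',T_pE),\qquad(\Sym^2T_pE)^*\cong\Ad^0T_pE.
\end{equation}

\begin{proposition}\label{Duality}
Let $\chi$ be a quadratic character which is ramified at some prime not dividing $Np$. Suppose that $T=\bT$, or that $T=\Sym^2T_pE$ and $\chi$ is odd. If $r\geq1$ and $\Sel(T\otimes\chi)$ contains $(\Z/p^r)^2$, then $\Sel(T^*\otimes\chi)$ has an element of order $p^r$.
\end{proposition}

\begin{proof}
Let $A:=(V/T)\otimes\chi$ and $A^*:=(V^*/T^*)\otimes\chi$. The ramification of $\chi$ implies that $H^0(\Q,A)=H^0(\Q,A^*)=0$. For $i\geq0$, let $\mathcal L_v\subset H^1(\Q_v,A[p^i])$ be the preimage of $H^1_f(\Q_v,A)$, with $\mathcal L_\infty=0$. The annihilators of the $\mathcal L_v$ under local Tate duality are the analogous subgroups for $A^*[p^i]$ (see \cite[Prop.~3.8]{BK} and \cite[\S\S1.3--1.4]{Rubin}). The Selmer groups defined by these two sets of local conditions are $\Sel(T\otimes\chi)[p^i]$ and $\Sel(T^*\otimes\chi)[p^i]$. The Greenberg--Wiles formula \cite[Th.~2.19]{DDT} reads
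\begin{equation}\label{GW}
\frac{\#\Sel(T\otimes\chi)[p^i]}{\#\Sel(T^*\otimes\chi)[p^i]}=\prod_v\frac{\#\mathcal L_v}{\#H^0(\Q_v,A[p^i])}.
\end{equation}

At a finite place $v$, the group $\mathcal L_v$ is an extension of $H^1_f(\Q_v,A)[p^i]$ by $H^0(\Q_v,A)/p^i$. The factor at $v$ is therefore $p^{i\delta_v}$, where
$$
\delta_v=\dim H^1_f(\Q_v,V\otimes\chi)-\dim H^0(\Q_v,V\otimes\chi).
$$
We have $\delta_v=0$ for $v\neq p$. By \cite[Cor.~3.8.4]{BK}, the number $\delta_p$ is the codimension of $\mathrm{Fil}^0$ in $D_{\mathrm{dR}}(V\otimes\chi)$. This is $3$ in the first case and $2$ in the second. The factor at infinity is $p^{-id}$, where $d$ is the dimension of the subspace of $V\otimes\chi$ fixed by complex conjugation. This is $2$ in the first case and $1$ in the second.

Thus (\ref{GW}) equals $p^i$ in both cases. Comparing $i=r$ with $i=r-1$, we obtain
$$
\frac{\#\Sel(T^*\otimes\chi)[p^r]}{\#\Sel(T^*\otimes\chi)[p^{r-1}]}
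=\frac1p\cdot\frac{\#\Sel(T\otimes\chi)[p^r]}{\#\Sel(T\otimes\chi)[p^{r-1}]}\geq p.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{MainThm} and Corollary~\ref{ShaCor}}\label{TheProof}

It remains to deal with the primes dividing $N$, and to treat all of the prime factors of $n$ at once. We do this in a form which serves for both Theorem~\ref{MainThm} and Theorem~\ref{RankinThm}.

Let $n>1$ be odd. For each prime $p\mid n$, let $\Lambda_p$ be a nonzero direct summand of the $\Z_p[G_\Q]$-module $T_pE'\otimes T_pE$, and put $U_p:=\Lambda_p\otimes\Q_p$. For each prime $\ell\mid Nn$, choose $s_\ell\in\Q_\ell$ with $g(s_\ell)h(s_\ell)\neq0$, taking $s_\ell=0$ if $\ell\mid n$. Let $\psi_\ell$ be the character, possibly trivial, of $\Q_\ell(\sqrt{g(s_\ell)})/\Q_\ell$.

\begin{theorem}\label{General}
Suppose that the following are true.
\begin{enumerate}
\item If $p\mid n$, $\ell\mid N$ and $\ell\neq p$, then $H^0(\Q_\ell,U_p^*\otimes\psi_\ell)=0$.
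\item If $p\mid\gcd(n,N)$, then $H^1_f(\Q_p,U_p\otimes\psi_p)=H^1_g(\Q_p,U_p\otimes\psi_p)$.
\item Each $s_\ell$ lies in $\varphi_m(\PP^1(\Q_\ell))$ whenever $m$ divides a power of $n$.
\end{enumerate}
Then there are infinitely many quadratic fields $K=\Q(\sqrt{g(s_0)})$, with $s_0\in\Q$, such that $\Sel(\Lambda_p\otimes\chi_K)$ contains $(\Z/p^{v_p(n)})^2$ for every $p\mid n$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{MainThm} from Theorem~\ref{General}]
Take $(a,b)=(2,-3)$, so that $N$ has the prime factors $2$ and $3$, and $g(s)=-2(1+s^2)$. The curve $E_{2,-3}$ is $y^2=x(x-1)(x+3)$. Replacing $x$ by $x+1$ turns it into the curve $E$ of Theorem~\ref{MainThm}, which has conductor $24$ and $j$-invariant $2^4\cdot13^3/3^2$. The curve $E'$ is $y^2=x(x^2-10x+9)$. Its quotient by $(0,0)$ is $y^2=x(x+4)(x+16)$, and this is isomorphic to $E$ over $\Q$. Hence $T_pE'\cong T_pE$ for odd $p$, and we may take $\Lambda_p=\Sym^2T_pE$. Then $U_p^*=\Ad^0V_pE$.

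We take $s_\ell=0$ for every $\ell$, so that $\psi_\ell$ is the character of $\Q_\ell(\sqrt{-2})$. In particular, $\psi_3$ is trivial. Condition (3) holds by Lemma~\ref{Lattes} (3).

At $3$ the curve $E$ has multiplicative reduction, and so the kernel of the monodromy operator on $\Ad^0V_pE$ is $\Q_p(1)$. For $p\neq3$, this gives condition (1) at $\ell=3$. For $p=3$, it shows that $D_{\mathrm{cris}}(U_3^*)=D_{\mathrm{cris}}(\Q_3(1))$, on which Frobenius has no nonzero fixed vector. The space of such fixed vectors has the same dimension as $H^1_g(\Q_3,U_3)/H^1_f(\Q_3,U_3)$, by \cite[Prop.~3.8 and Cor.~3.8.4]{BK}. This gives condition (2).

At $2$ the curve has potentially good reduction and conductor exponent $3$. The representation $V_pE$ of $G_{\Q_2}$ is absolutely irreducible. Indeed, if it were reducible, then its two characters would have unramified product, and its conductor exponent would be even. Now suppose that $H^0(\Q_2,\Ad^0V_pE\otimes\psi_2)\neq0$. Then $V_pE\cong V_pE\otimes\psi_2$, and so $V_pE\otimes\overline{\Q}_p$ is induced from a character $\eta$ of $G_{\Q_2(\sqrt{-2})}$. The discriminant of $\Q_2(\sqrt{-2})$ has valuation $3$, and so the conductor formula for induced representations forces $\eta$ to be unramified. But the representation induced from an unramified character is reducible. This contradiction gives condition (1) at $\ell=2$.

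Theorem~\ref{General} now provides infinitely many fields $K$. They are imaginary, since $g$ is negative on $\Q$. All but finitely many are ramified at a prime not dividing $6n$. For those, Proposition~\ref{Duality} and (\ref{Duals}) give an element of order $p^{v_p(n)}$ in $\Sel(\Ad^0T_pE\otimes\chi_K)$ for each $p\mid n$. The sum of these elements has order $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
Suppose that $p\mid n$, $\ell\mid N$ and $\ell\neq p$, and let $A:=(U_p/\Lambda_p)\otimes\psi_\ell$. By local duality and the local Euler characteristic formula, the quotient $H^1(\Q_\ell,A)/H^1_f(\Q_\ell,A)$ has corank $\dim H^0(\Q_\ell,U_p^*\otimes\psi_\ell)$. By (1), it is finite. Choose $e_p\geq0$ such that $p^{e_p}$ kills this quotient for every such $\ell$, and put
$$
k_p:=v_p(n)+e_p,\qquad m:=\prod_{p\mid n}p^{k_p}.
$$
For each $p\mid n$, we carry out the construction of Section~\ref{Classes} with this $m$, with $k=k_p$, and with $T=\Lambda_p$. We write $c_{1,p}(t_0)$ and $c_{2,p}(t_0)$ for the resulting classes. The character $\chi_{t_0}$ does not depend on $p$.

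Let $\Sigma$ be any finite set of characters of order at most $2$ which contains all those unramified at the primes not dividing $Nn$. Since $\varphi_m$ has odd degree, $g(\varphi_m(t))$ is not a square in $\Qbar(t)$. Thus the $t_0$ with $\chi_{t_0}\in\Sigma$ form a thin set. The complement of a thin set is dense in $\prod_{\ell\mid Nn}\PP^1(\Q_\ell)$ (see \cite[\S3.5]{SerreTopics}). Using (3), we may therefore choose an admissible $t_0$ with the following properties.
\begin{itemize}
\item We have $\chi_{t_0}\notin\Sigma$, and the conclusion of Proposition~\ref{Independent} holds for every $p\mid n$.
\item For $\ell\mid Nn$, the number $\varphi_m(t_0)$ is so close to $s_\ell$ that $\chi_{t_0}$ restricts to $\psi_\ell$.
\item For $p\mid n$, the number $t_0$ is so close to $0$ in $\Q_p$ that the conclusion of Proposition~\ref{AtP} holds. Its hypothesis is supplied by (2).
\end{itemize}
The last two requirements are compatible, because $\varphi_m(0)=0=s_p$ for $p\mid n$.

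Fix $p\mid n$. Since $\chi_{t_0}\notin\Sigma$, the module $(U_p/\Lambda_p)\otimes\chi_{t_0}$ has no nonzero $G_\Q$-invariants. Hence $c_{1,p}(t_0)$ and $c_{2,p}(t_0)$ still generate $(\Z/p^{k_p})^2$ in $H^1(\Q,(U_p/\Lambda_p)\otimes\chi_{t_0})$. They are finite at $p$, and by Proposition~\ref{GoodPrimes} they are finite at every $\ell\nmid Np$. After multiplication by $p^{e_p}$ they are finite at the remaining primes as well. They then generate a subgroup $(\Z/p^{v_p(n)})^2$ of $\Sel(\Lambda_p\otimes\chi_{t_0})$. As $\Sigma$ may be enlarged at will, infinitely many fields arise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ShaCor}]
It is enough to show that $\Sel(\Ad^0T_pE\otimes\chi_K)$ is finite for $p\geq7$. A'Campo \cite[\S1]{ACampo} proves the following. Suppose that $E$ is an elliptic curve without complex multiplication over a CM field $K$, that $p\geq7$, that $\zeta_p\notin K$, and that the image of $G_K$ in $\Aut(E[p])$ contains $\SL_2(\F_p)$. Then the geometric Selmer group $H^1_g$ of $\mathrm{End}(V_pE)$ over $K$ vanishes. This group contains $H^1_f(\Q,\Ad^0V_pE\otimes\chi_K)$, whose dimension is the corank of our Selmer group.

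Our curve has non-integral $j$-invariant, and so only the condition on the image needs to be checked. Since $E$ has full rational $2$-torsion, a rational $p$-isogeny would give a rational cyclic isogeny of degree $4p$ on an isogenous curve. By the theorems of Mazur and Kenku \cite{Mazur,Kenku} there is no such isogeny, and so $E[p]$ is irreducible. Since $v_3(j(E))=-2$, inertia at $3$ contributes an element of order $p$. The image of $G_\Q$ therefore contains $\SL_2(\F_p)$ \cite[Prop.~15]{Serre72}. That group is perfect, and so it also lies in the image of $G_K$.
\end{proof}

\section{Elliptic curves with a point of order two}\label{Family}

Replacing $(a,b)$ by $(da,d^2b)$ twists $E_{a,b}$ by $d$, and it does not change the isomorphism class of $E'_{a,b}$. For $d>0$, this does not affect the truth of Theorem~\ref{RankinThm}. We may therefore assume that no prime $\ell$ satisfies both $\ell\mid a$ and $\ell^2\mid b$. The next proposition supplies the local points needed in Theorem~\ref{General}.

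\begin{proposition}\label{BadPrimes}
Under this assumption, for every prime $\ell\mid N$ there is an $s_\ell\in\Q_\ell$ with $g(s_\ell)h(s_\ell)\neq0$ such that the character $\psi_\ell$ of $\Q_\ell(\sqrt{g(s_\ell)})$ satisfies
\begin{equation}\label{NoHom}
\Hom_{G_{\Q_\ell}}(V_pE',V_pE\otimes\psi_\ell)=0\qquad\text{for all }p\neq\ell.
\end{equation}
\end{proposition}

\begin{proof}
The dimension of the space in (\ref{NoHom}) is determined by the Weil--Deligne representations of $E$ and $E'$ at $\ell$, and these do not depend on $p$. We may thus fix one odd $p\neq\ell$. We may also ignore the condition $h(s_\ell)\neq0$, since a small change in $s_\ell$ does not alter $\psi_\ell$.

Suppose first that $\ell$ is odd, and put $I:=a^2/b$. If $I$ is a unit at $\ell$, then our assumption gives $\ell\nmid ab$, and so $\ell$ divides $a^2-4b$. Hence $I$ and $I-4$ are not both units. Since
$$
j(E')=\frac{256\,(I^2-4I+1)^3}{I(I-4)},
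$$
the curve $E'$ has potentially multiplicative reduction. Every nonzero quotient of $V_pE'$ then has a certain character $\eta$, of order at most $2$, as a constituent. If (\ref{NoHom}) fails, then $\eta\psi_\ell$ is a constituent of $V_pE$. As $\det V_pE$ has infinite order, $V_pE$ has at most one constituent which is a character of finite order. Thus (\ref{NoHom}) fails for at most one character $\psi_\ell$. However, $1+s^2$ represents at least two square classes of $\Q_\ell^\times$. It is $1$ for $s=0$, and it is a nonresidue for some integer $s$, because the set of squares in $\F_\ell$ is not stable under adding $1$. This settles the odd primes.

Now let $\ell=2$, and suppose that (\ref{NoHom}) fails for each of $s_2=0,1,2,3$. The corresponding values of $1+s_2^2$ are $1,2,5,10$. Write $\omega_d$ for the character of $\Q_2(\sqrt d)$. The four-dimensional representation $\Hom(V_pE',V_pE)\otimes\omega_{-a}$ contains four distinct characters, and so it is equal to
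$$
1\oplus\omega_2\oplus\omega_5\oplus\omega_{10}.
$$
Taking exterior squares, we find that
$$
\Ad^0V_pE'\oplus\Ad^0V_pE\cong(\omega_2\oplus\omega_5\oplus\omega_{10})^{\oplus2}.
$$
Since $\Ad^0V_pE$ has trivial determinant, it must be $\omega_2\oplus\omega_5\oplus\omega_{10}$. An unramified twist of $V_pE\otimes\overline{\Q}_p$ has trivial determinant. Its image is a subgroup of $\SL_2(\overline{\Q}_p)$ whose projective image is a Klein four group, and so it is the quaternion group of order $8$. Hence $\Q_2(\sqrt2,\sqrt5)$ lies in a quaternion extension of $\Q_2$. By Witt's criterion \cite{Witt}, this requires the Hilbert symbols to satisfy
$$
(2,5)_2\,(2,-1)_2\,(5,-1)_2=1.
$$
The first symbol is $-1$ and the other two are $1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RankinThm}]
Let $N':=N\prod_{\ell\mid N}w_\ell$, with $w_\ell$ as in Lemma~\ref{Lattes} (4), and let $n>1$ be prime to $N'$. We apply Theorem~\ref{General} with $\Lambda_p=T_pE'\otimes T_pE$, and with the points $s_\ell$ of Proposition~\ref{BadPrimes} for $\ell\mid N$. Condition (1) is (\ref{NoHom}), condition (2) is empty, and condition (3) follows from parts (3) and (4) of Lemma~\ref{Lattes}. We obtain infinitely many fields $K=\Q(\sqrt{-a(1+s_0^2)})$, which are imaginary if $a>0$ and real if $a<0$. All but finitely many are ramified at a prime not dividing $Nn$. For those, Proposition~\ref{Duality} and (\ref{Duals}) give an element of order $n$ in $\Sel(\Hom(E',E)\otimes\chi_K)$.
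\end{proof}

\end{document}
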